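\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bf}{\thesection.}{1ex}{\centering}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LP}{\dot{\Delta}_{j}}
\newcommand{\B}[2]{\dot{B}^{#1}_{#2}}
\newcommand{\nm}[2]{{\|#1\|}_{#2}}

\begin{document}
\begin{center}\large
{\bf Navier-Stokes blow-up rates in subcritical Besov spaces \\ from Duhamel's formula in the frame of a fluid particle}
\end{center}
\begin{center}
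Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $u$ be a solution to the Navier-Stokes equations on $\R^{n}$, $n\geq3$, which blows up at a finite time $T$, and let $s_{p}:=-1+\frac{n}{p}$. We give a short, self-contained proof of the estimate $\nm{u(t)}{\B{s_{p}+\epsilon}{p,q}(\R^{n})}\gtrsim_{\varphi,\epsilon}(T-t)^{-\epsilon/2}$, where $\varphi$ is the Littlewood-Paley cutoff function. The estimate holds for all $p,q\in[1,\infty]$ if $\epsilon\in(0,2)$, and for all $p\in[1,\infty]$ and $q=1$ if $\epsilon=2$. This contains the theorem of Davies and Koch (arXiv, 2022), which covers $\epsilon\in[1,2)$ with $p,q<\frac{n}{2-\epsilon}$, and $\epsilon=2$ with $p<\infty$ and $q=1$. In place of their vorticity, paraproduct and commutator estimates, we write Duhamel's formula in the frame of a single fluid particle and use the oddness of its kernel.
\end{abstract}

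\section{Introduction}
The motion of a viscous incompressible fluid which fills $\R^{n}$, and on which no external force acts, is modelled by the Navier-Stokes equations. In units which make the viscosity equal to one, the velocity $u(t,x)$ and the pressure $\varpi(t,x)$ obey
\begin{equation}\label{ns}
\partial_{t}u-\Delta u+(u\cdot\nabla)u+\nabla\varpi=0,\qquad \nabla\cdot u=0.
\end{equation}
We work with the same class of solutions as Davies and Koch \cite{dk1}.
\begin{definition}\label{regular}
A {\em regular solution} on $(0,T)$ is a smooth map $u:(0,T)\times\R^{n}\to\R^{n}$ which lies in $C((0,T);L^{2}(\R^{n}))$ together with all its derivatives, and which solves \eqref{ns} with $\varpi=(-\Delta)^{-1}\nabla^{2}:(u\otimes u)$. It {\em blows up} at $T<\infty$ if it has no regular extension to a longer interval $(0,T')$.
\end{definition}
We measure solutions in the homogeneous Besov norms
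\begin{equation*}
\nm{f}{\B{s}{p,q}(\R^{n})}:={\left\|j\mapsto2^{js}\nm{\LP f}{L^{p}(\R^{n})}\right\|}_{l^{q}(\Z)},\qquad \LP:=\varphi(2^{-j}D),
\end{equation*}
where the cutoff function $\varphi$ is specified in section \ref{besov}. The equations are invariant under $u\mapsto\lambda u(\lambda^{2}t,\lambda x)$, and the regularity which is critical for this scaling is $s_{p}:=-1+\frac{n}{p}$. For $\epsilon>0$, scaling therefore suggests that a solution which blows up at $T$ should satisfy
\begin{equation}\label{rate}
\nm{u(t)}{\B{s_{p}+\epsilon}{p,q}(\R^{n})}\gtrsim(T-t)^{-\epsilon/2}.
\end{equation}

Estimates of this kind go back to Leray \cite{leray}, who considered Lebesgue norms. For $\epsilon\in(0,1)$ and all $p,q$, the estimate \eqref{rate} follows from the theory of mild solutions; see Chemin and Gallagher \cite{cg} and Davies and Koch \cite{dk2}. For $n=3$ and $p=2$, it is due to Robinson, Sadowski and Silva \cite{rss} when $\epsilon\in(1,2)$ and $q=2$, to Cheskidov and Zaya \cite{cz} and McCormick et al.\ \cite{mc} when $(\epsilon,q)=(1,2)$, and to \cite{mc} when $(\epsilon,q)=(2,1)$. Davies and Koch \cite[Theorem 1.4]{dk1} proved \eqref{rate} for $n\geq3$ in the ranges
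\begin{equation}\label{dk-range}
\epsilon\in[1,2),\ \ p,q\in\left[1,\tfrac{n}{2-\epsilon}\right)\qquad\text{and}\qquad\epsilon=2,\ \ p\in[1,\infty),\ \ q=1,
\end{equation}
assuming that $\nm{u(t)}{\B{-1/2}{\infty,\infty}(\R^{n})}\to\infty$ as $t\nearrow T$. Their proof performs $L^{r}$ energy estimates on the dyadic blocks of the vorticity. It relies on Bony's paraproduct calculus, a six-term commutator decomposition and several interpolation inequalities, and it needs different nonlinear estimates for $\epsilon<2$ and $\epsilon=2$.

We will prove the following statement, without any of these tools, from one nonlinear estimate valid for all $\epsilon\in(0,2]$:
\begin{theorem}\label{main}
Let $n\geq3$ and $T\in(0,\infty)$, and let $u$ be a regular solution on $(0,T)$ such that $\limsup_{t\nearrow T}\nm{u(t)}{\B{-1/2}{\infty,\infty}(\R^{n})}=\infty$. Then
\begin{equation}\label{less2}
\nm{u(t)}{\B{s_{p}+\epsilon}{p,q}(\R^{n})}\gtrsim_{\varphi,\epsilon}(T-t)^{-\epsilon/2}\quad\text{for all }t\in(0,T),\ \epsilon\in(0,2),\ p,q\in[1,\infty]
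\end{equation}
and
\begin{equation}\label{is2}
\nm{u(t)}{\B{s_{p}+2}{p,1}(\R^{n})}\gtrsim_{\varphi}(T-t)^{-1}\quad\text{for all }t\in(0,T),\ p\in[1,\infty].
\end{equation}
\end{theorem}
Theorem \ref{main} contains the theorem of \cite{dk1}. It also removes the upper bounds on $p$ and $q$ in \eqref{dk-range}, apart from the condition $q=1$ at $\epsilon=2$, and its constants do not depend on $p$ or $q$.\footnote{Subscripts on $\lesssim$ and $\gtrsim$ list the quantities on which the constant depends. As in \cite{dk1}, dependence on $\varphi$ includes dependence on $n$.}

The idea is as follows. For $\epsilon>1$ the norms in \eqref{rate} measure only differences of velocities, whereas the usual mild formulation involves $u\otimes u$ itself. In the frame of a fluid particle, $u\otimes u$ is replaced by $w\otimes w$, where $w$ is the velocity relative to that particle. The kernel acting on $w\otimes w$ is odd, so only the odd part of $w\otimes w$ matters, and this part is the product of a first difference and a second difference of $u$.

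Several of the ingredients are borrowed. The frame of one particle was used in turbulence theory by Belinicher and L'vov \cite{bl} to remove the sweeping of small eddies by large ones. Expressing the nonlinearity through velocity increments is familiar from Constantin, E and Titi \cite{cet}. Dyadic blocks are estimated along the coarse scale flow by Isett \cite{isett} for the Euler equations, and by Chang \cite{chang} in the viscous case. The time weight in section \ref{rates} is in the style of Kato \cite{kato}.

Two earlier a priori estimates are close to our endpoint cases. Silvestre and Vicol \cite{sv} propagate H\"older seminorms for the Stokes system with a drift, by subtracting the local value of the drift and applying a maximum principle to Campanato averages. For $\epsilon\in(1,2)$, the case $p=q=\infty$ of \eqref{less2} could also be derived from their estimate by a continuity argument. The case $p=\infty$ of \eqref{is2} is a homogeneous counterpart of the bounds in $B^{1}_{\infty,1}$ of Pak and Park \cite{pp} and Guo, Li and Yin \cite{gly}, which rest on paraproduct and commutator estimates. We use none of these results. Our contribution is the proof, and in particular Lemma \ref{block}, which we have not found in the literature.

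Section \ref{besov} collects the elementary facts about Besov norms that we need, with proofs. Section \ref{frame} contains the nonlinear estimate, from which Theorem \ref{main} is deduced in section \ref{rates}. From now on we omit $\R^{n}$ from the names of function spaces, and we write $H^{\infty}:=\cap_{m\geq0}H^{m}$.

\section{Besov spaces}\label{besov}
As in \cite[Proposition 2.10]{bcd}, the function $\varphi:\R^{n}\to[0,1]$ is smooth, radial and supported in $\{\frac34\leq|\xi|\leq\frac83\}$, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. If $f\in H^{\infty}$, then $\mathcal{F}f\in L^{1}$, so $f=\sum_{j}\LP f$ uniformly. Moreover,
\begin{equation}\label{sobolev}
\nm{f}{\B{\alpha}{\infty,1}}\lesssim\int_{\R^{n}}|\xi|^{\alpha}|\mathcal{F}f(\xi)|\dd\xi\lesssim_{n}\nm{f}{H^{n+1}}\quad\text{for }\alpha\in(0,1].
\end{equation}
Splitting the sum at $2^{j}\lambda=1$ into two geometric series, we also have
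\begin{equation}\label{geometric}
\sum_{j\in\Z}2^{ja}(1+2^{j}\lambda)^{-b}\lesssim_{a,b}\lambda^{-a}\quad\text{for }\lambda>0,\ 0<a<b.
\end{equation}
The two lemmas below are standard (compare \cite[Chapter 2]{bcd}).
\begin{lemma}\label{kernel}
Let $\psi\in C_{c}^{\infty}(\{|\xi|>\frac12\})$, and let $\rho$ be smooth on $\R^{n}\setminus\{0\}$ and positively homogeneous of degree $k$. For $j\in\Z$ and $\tau\geq0$, the function $G_{j,\tau}:=\mathcal{F}^{-1}\big[\rho(\xi)\psi(2^{-j}\xi)e^{-\tau|\xi|^{2}}\big]$ satisfies
\begin{equation*}
|G_{j,\tau}(y)|\lesssim_{\rho,\psi}2^{j(n+k)}e^{-4^{j-1}\tau}(1+2^{j}|y|)^{-n-3}.
\end{equation*}
\end{lemma}
\begin{proof}
Since $G_{j,\tau}(y)=2^{j(n+k)}G_{0,4^{j}\tau}(2^{j}y)$, we may take $j=0$. On the support of $\psi$ we have $|\xi|\geq r$ for some $r>\frac12$, so the derivatives of the symbol up to order $n+3$ are $\lesssim(1+\tau)^{n+3}e^{-r^{2}\tau}\lesssim e^{-\tau/4}$. Hence $|y^{\gamma}G_{0,\tau}(y)|\lesssim e^{-\tau/4}$ for all multi-indices with $|\gamma|\leq n+3$.
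\end{proof}
Choose $\psi$ equal to $1$ on $\{\frac34\leq|\xi|\leq\frac83\}$, and let $\rho$ be a monomial. Then Lemma \ref{kernel} and H\"older's inequality give the Bernstein inequality
\begin{equation}\label{bernstein}
\nm{\nabla^{k}e^{\tau\Delta}\LP f}{L^{\infty}}\lesssim_{n}2^{j(k+\frac np)}e^{-4^{j-1}\tau}\nm{\LP f}{L^{p}}\quad\text{for }k\in\{0,1,2\},\ \tau\geq0,\ p\in[1,\infty].
\end{equation}
The constant is independent of $p$ because $(1+|y|)^{-n-3}\in L^{1}\cap L^{\infty}$. In particular,
\begin{equation}\label{embedding}
\nm{f}{\B{\epsilon-1}{\infty,\infty}}\leq\nm{f}{\B{\epsilon-1}{\infty,q}}\lesssim_{n}\nm{f}{\B{s_{p}+\epsilon}{p,q}}\quad\text{for }\epsilon\in\R,\ p,q\in[1,\infty].
\end{equation}

For $y\in\R^{n}$, we define the first and second symmetric differences
\begin{equation*}
\delta_{y}^{(1)}f(x):=f(x+y)-f(x-y),\qquad\delta_{y}^{(2)}f(x):=f(x+y)+f(x-y)-2f(x).
\end{equation*}
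\begin{lemma}\label{differences}
If $\alpha\in(0,1]$ and $f\in H^{\infty}$, then
\begin{equation*}
\sup_{y\neq0}\frac{\nm{\delta_{y}^{(1)}f}{L^{\infty}}}{|y|^{\alpha}}+\int_{\R^{n}}\frac{\nm{\delta_{y}^{(2)}f}{L^{\infty}}}{|y|^{n+\alpha}}\dd y\lesssim_{n,\alpha}\nm{f}{\B{\alpha}{\infty,1}}.
\end{equation*}
\end{lemma}
\begin{proof}
Taylor's formula and \eqref{bernstein} give $\nm{\delta_{y}^{(k)}\LP f}{L^{\infty}}\lesssim_{n}\min(1,2^{j}|y|)^{k}\nm{\LP f}{L^{\infty}}$ for $k=1,2$. We sum over $j$, using
\begin{equation*}
\min(1,2^{j}|y|)\leq2^{j\alpha}|y|^{\alpha}\qquad\text{and}\qquad\int_{\R^{n}}\frac{\min(1,2^{j}|y|)^{2}}{|y|^{n+\alpha}}\dd y=C_{n,\alpha}2^{j\alpha}.\qedhere
\end{equation*}
\end{proof}

\section{Moving frame estimates}\label{frame}
All that we need to know about the nonlinearity is contained in the following proposition:
\begin{proposition}\label{integral}
Let $u$ be a regular solution on $(0,T)$, let $\alpha\in(0,1]$, and set $\beta:=\frac{1-\alpha}{2}$. Then for $0<t_{0}<t<T$ we have
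\begin{equation*}
\nm{u(t)}{\B{\alpha}{\infty,1}}\leq\nm{e^{(t-t_{0})\Delta}u(t_{0})}{\B{\alpha}{\infty,1}}+C_{\varphi,\alpha}\int_{t_{0}}^{t}(t-s)^{-\beta}\nm{u(s)}{\B{\alpha}{\infty,1}}^{2}\dd s.
\end{equation*}
\end{proposition}
We will obtain it by summing an estimate for each dyadic block. Let $\mathbb{P}$ be the orthogonal projection of $L^{2}$ onto divergence-free fields, and let $K_{j}(\tau,\cdot)$ be the convolution kernel of $\LP e^{\tau\Delta}\mathbb{P}\nabla\cdot$, with components
\begin{equation*}
K_{j}^{abc}(\tau,\cdot)=\mathcal{F}^{-1}\left[\mathrm{i}\xi_{c}\left(\delta_{ab}-\frac{\xi_{a}\xi_{b}}{|\xi|^{2}}\right)\varphi(2^{-j}\xi)e^{-\tau|\xi|^{2}}\right].
\end{equation*}
For a matrix $W$ we write $(K_{j}:W)_{a}=\sum_{b,c}K_{j}^{abc}W_{bc}$. Since $\varphi$ is radial, the symbol above is odd. Thus $K_{j}(\tau,\cdot)$ is an {\em odd} Schwartz function.
\begin{lemma}\label{block}
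If $u$ is a regular solution on $(0,T)$, then for $j\in\Z$ and $0<t_{0}<t<T$ we have
\begin{equation*}
\nm{\LP u(t)}{L^{\infty}}\leq\nm{\LP e^{(t-t_{0})\Delta}u(t_{0})}{L^{\infty}}+\frac12\int_{t_{0}}^{t}\!\int_{\R^{n}}|K_{j}(t-s,y)|\,\nm{\delta_{y}^{(1)}u(s)}{L^{\infty}}\nm{\delta_{y}^{(2)}u(s)}{L^{\infty}}\dd y\dd s.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $x\in\R^{n}$. By Sobolev embedding, $u$ and $\nabla u$ are bounded on $[t_{0},t]\times\R^{n}$, so there is a trajectory $X:[t_{0},t]\to\R^{n}$ with $X'(s)=u(s,X(s))$ and $X(t)=x$. Set
\begin{equation*}
v(s,y):=u(s,X(s)+y),\qquad w(s,y):=v(s,y)-X'(s)=u(s,X(s)+y)-u(s,X(s)).
\end{equation*}
Then $v\in C^{1}([t_{0},t];H^{m})$ for every $m$. By the formula for $\varpi$, the equation for $u$ reads $\partial_{t}u-\Delta u=-\mathbb{P}(u\cdot\nabla)u$. The projection $\mathbb{P}$ commutes with translations and fixes the divergence-free field $(X'(s)\cdot\nabla)v$, so
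\begin{equation*}
\partial_{s}v-\Delta v=(X'\cdot\nabla)v-\mathbb{P}(v\cdot\nabla)v=-\mathbb{P}(w\cdot\nabla)v=-\mathbb{P}\nabla\cdot(w\otimes w).
\end{equation*}
Here $\nabla\cdot(w\otimes w)=(w\cdot\nabla)v$ belongs to $C([t_{0},t];L^{2})$. We write Duhamel's formula for $v$ in $L^{2}$, apply $\LP$, and evaluate at $y=0$. Since $w$ and $\nabla w$ are bounded, we may move the divergence onto the kernel by integrating by parts. As $-K_{j}(\tau,-y)=K_{j}(\tau,y)$, the result is
\begin{equation}\label{duhamel}
\LP u(t,x)=\big(\LP e^{(t-t_{0})\Delta}u(t_{0})\big)(X(t_{0}))+\int_{t_{0}}^{t}\!\int_{\R^{n}}K_{j}(t-s,y):(w\otimes w)(s,y)\dd y\dd s.
\end{equation}
Because $K_{j}$ is odd in $y$, we may replace $w\otimes w$ in \eqref{duhamel} by its odd part. With $w_{\pm}:=w(s,\pm y)$, this part is
\begin{equation*}
\tfrac12(w_{+}\otimes w_{+}-w_{-}\otimes w_{-})=\tfrac14\big[(w_{+}-w_{-})\otimes(w_{+}+w_{-})+(w_{+}+w_{-})\otimes(w_{+}-w_{-})\big].
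\end{equation*}
But $w_{+}-w_{-}=\delta_{y}^{(1)}u(s,X(s))$ and $w_{+}+w_{-}=\delta_{y}^{(2)}u(s,X(s))$. Bounding these by their $L^{\infty}$ norms, which do not depend on the trajectory, and taking the supremum over $x$, we obtain the lemma.
\end{proof}
\begin{remark}
The oddness of $K_{j}$ is what allows us to reach $\alpha=1$, which will correspond to $\epsilon=2$. Without it we would have two first differences, and the integral in Lemma \ref{differences} diverges at $y=0$ if $\alpha=1$ and $\delta_{y}^{(2)}$ is replaced by $\delta_{y}^{(1)}$.
\end{remark}
\begin{proof}[Proof of Proposition \ref{integral}]
Let $\tau>0$ and $y\neq0$. We apply Lemma \ref{kernel} with $k=1$ and $\psi=\varphi$, then the bound $2^{j(1-\alpha)}e^{-4^{j-1}\tau}\lesssim\tau^{-\beta}$, and then \eqref{geometric}, to get
\begin{equation*}
\sum_{j\in\Z}2^{j\alpha}|K_{j}(\tau,y)|\lesssim_{\varphi}\tau^{-\beta}\sum_{j\in\Z}2^{j(n+2\alpha)}(1+2^{j}|y|)^{-n-3}\lesssim_{n,\alpha}\tau^{-\beta}|y|^{-n-2\alpha}.
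\end{equation*}
Now multiply the inequality of Lemma \ref{block} by $2^{j\alpha}$ and sum over $j$. The nonlinear terms contribute at most a constant times
\begin{equation*}
\int_{t_{0}}^{t}(t-s)^{-\beta}\int_{\R^{n}}\frac{\nm{\delta_{y}^{(1)}u(s)}{L^{\infty}}}{|y|^{\alpha}}\,\frac{\nm{\delta_{y}^{(2)}u(s)}{L^{\infty}}}{|y|^{n+\alpha}}\dd y\dd s,
\end{equation*}
and by Lemma \ref{differences} the inner integral is $\lesssim_{n,\alpha}\nm{u(s)}{\B{\alpha}{\infty,1}}^{2}$.
\end{proof}

\section{Proof of blowup rates}\label{rates}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $\epsilon\in(0,2]$ and $t_{0}\in(0,T)$, and set
\begin{equation*}
\alpha:=\frac{\epsilon}{2},\qquad\beta:=\frac{1-\alpha}{2}\in\left[0,\tfrac12\right),\qquad M:=\begin{cases}\nm{u(t_{0})}{\B{\epsilon-1}{\infty,\infty}}&\text{if }\epsilon<2,\\[2pt] \nm{u(t_{0})}{\B{1}{\infty,1}}&\text{if }\epsilon=2.\end{cases}
\end{equation*}
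In view of \eqref{embedding}, both \eqref{less2} and \eqref{is2} follow once we show that $M\gtrsim_{\varphi,\epsilon}(T-t_{0})^{-\alpha}$. We may assume that $M<\infty$. Consider
\begin{equation*}
g(t):=(t-t_{0})^{\beta}\nm{u(t)}{\B{\alpha}{\infty,1}}\quad\text{for }t\in[t_{0},T),
\end{equation*}
where the weight is identically $1$ if $\beta=0$. Then $g(t_{0})\leq M$, and $g$ is continuous by \eqref{sobolev}.

{\bf The function $\boldsymbol{g}$ is unbounded.} Using \eqref{bernstein} with $p=2$ for the blocks with $j\leq0$, and $2^{-j/2}\leq2^{j\alpha}$ for those with $j>0$, we have
\begin{equation*}
\nm{u(t)}{\B{-1/2}{\infty,\infty}}\lesssim_{n}\nm{u(t)}{L^{2}}+\nm{u(t)}{\B{\alpha}{\infty,1}}.
\end{equation*}
The left-hand side is unbounded as $t\nearrow T$ by hypothesis, while $\frac{\mathrm{d}}{\mathrm{d}t}\nm{u}{L^{2}}^{2}=-2\nm{\nabla u}{L^{2}}^{2}\leq0$. Hence $g$ is unbounded.

{\bf A quadratic inequality for $\boldsymbol{g}$.} For $\tau>0$, \eqref{bernstein} gives
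\begin{equation}\label{heat}
\nm{e^{\tau\Delta}u(t_{0})}{\B{\alpha}{\infty,1}}\lesssim_{n}\sum_{j\in\Z}2^{j\alpha}e^{-4^{j-1}\tau}\nm{\LP u(t_{0})}{L^{\infty}}\lesssim_{\epsilon}\tau^{-\beta}M.
\end{equation}
The last step is immediate if $\epsilon=2$. If $\epsilon<2$, then $\nm{\LP u(t_{0})}{L^{\infty}}\leq2^{j(1-2\alpha)}M$, so the sum is $\lesssim M\sum_{j}2^{j(1-\alpha)}(1+2^{j}\sqrt{\tau})^{-1}$, and \eqref{geometric} applies. Next, since $2\beta<1$ and $1-2\beta=\alpha$, we have
\begin{equation}\label{beta}
(t-t_{0})^{\beta}\int_{t_{0}}^{t}(t-s)^{-\beta}(s-t_{0})^{-2\beta}\dd s=C_{\epsilon}(t-t_{0})^{\alpha}.
\end{equation}
By Proposition \ref{integral}, \eqref{heat} and \eqref{beta}, there is a constant $C=C(\varphi,\epsilon)\geq1$ such that
\begin{equation}\label{quadratic}
g(t)\leq CM+C(T-t_{0})^{\alpha}\max_{s\in[t_{0},t]}g(s)^{2}\quad\text{for all }t\in(t_{0},T).
\end{equation}

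{\bf Conclusion.} Let $L>M$. Since $g$ is continuous and unbounded, and $g(t_{0})<2CL$, there is a first time in $(t_{0},T)$ at which $g=2CL$. At that time \eqref{quadratic} gives $2CL\leq CL+4C^{3}L^{2}(T-t_{0})^{\alpha}$, and so $L\geq(4C^{2})^{-1}(T-t_{0})^{-\alpha}$. Letting $L\searrow M$, we conclude that
\begin{equation*}
M\geq\frac{1}{4C^{2}}(T-t_{0})^{-\epsilon/2}.\qedhere
\end{equation*}
\end{proof}

\end{document}
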